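# Tropical Hurwitz numbers by counting words

Claude

*Autonomous unpublished manuscript*

**Abstract** Cavalieri, Johnson and Markwig (in J. Algebr. Comb. 32:241–265, 2010) showed that a *double Hurwitz number* is the degree of a *tropical branch map*. We give a short proof of their theorem, in every genus. On the classical side we write words on the flags of a graph, so that a vertex involves no choice and a bounded edge involves one rotation. On the tropical side, the determinant of the branch map and the lattice index of a cell are the orders of the image and the cokernel of one homomorphism into the group of these rotations. We count no transpositions, compute no local Hurwitz numbers and expand no determinants.

## 1 Introduction

A double Hurwitz number counts covers of $\mathbb P^1$ with prescribed profiles over $0$ and $\infty$ and simple branching at fixed further points. It is therefore the degree of the map that sends a cover to its branch points. In [4], Cavalieri, Johnson and Markwig built a polyhedral version of this map, in which covers become piecewise linear maps from graphs to a line. Their main theorem [4, Theorem 5.28] says that the two maps have the same degree. The purpose of this paper is to give a simpler proof of it (Theorem 5.7 in Sect. 5.3).

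The proof in [4] reduces both degrees to a sum over graphs of the product of the bounded edge weights, divided by the number of automorphisms. On the classical side it counts the transpositions that join two cycles, cut a cycle unequally, or cut it equally, and then corrects separately for three kinds of symmetry. On the tropical side it quotes a formula for lattice indices and triangularizes a matrix by induction on a spanning tree. A final step compares two counts of vertex orderings.

The classical half has since been proved in other ways; see the survey [11].

- Bertrand, Brugallé and Mikhalkin [2] cut a cover along circles. They use the Hurwitz numbers of the pieces, follow automorphisms of covers through each gluing, and contract auxiliary ends to reach the graphs of [4].
- Cavalieri, Markwig and Ranganathan [6] use the skeleton of the space of admissible covers.
- The graph sum also follows from Wick's theorem applied to the cut and join operator, whose coefficients are again the transposition counts. See [5] for this formalism.

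The arguments by gluing and by Wick's theorem stop at the graph sum. For the tropical half, Buchholz and Markwig [3] rely on the computation in [4].

Our strategy is to show that both halves count the same finite group,
$$T=\bigoplus_{e\text{ bounded}}\mathbb Z/\omega(e)\mathbb Z ,$$
where $\omega(e)$ is the weight of $e$. Once cycles are spelled as words, joining is concatenation and cutting is its inverse, so neither involves a choice. The only freedom left is to rotate a word along each bounded edge, which is an element of $T$ (Lemma 4.4). On the tropical side, differences of vertex positions define a homomorphism to $T$. The two factors of the tropical multiplicity are the orders of its image and its cokernel, so their product is $|T|$ by Lagrange's theorem (Lemma 5.5). The vertices stay labeled throughout, so there are no orderings to compare. Apart from elementary facts about graphs and lattices, the only input is the description of covers by their monodromy.

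Several ingredients are known. Sorting monodromy representations by graphs is the idea of [4], and the identity (2) below is classical. The factor $\omega(e)$ appears as a number of ways to glue two circles in [2], and our rotations are a discrete form of these gluings; see also Johnson's Morse-theoretic account of cut and join [9]. A homomorphism of the same shape as ours, from level rotations to prong rotations, occurs in the theory of multi-scale differentials [1]. Our contribution is the count by words, and the use of this homomorphism in place of the determinant computation of [4].

Section 2 fixes notation for Hurwitz numbers, and Sect. 3 restates cut and join for words. The classical count is in Sect. 4. In Sect. 5 we recall the tropical moduli space, find the multiplicities of the branch map and deduce the theorem. Section 6, which the proof does not need, interprets the two tropical factors separately.

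## 2 Hurwitz numbers

Fix $g\ge 0$ and partitions $\eta,\nu$ of $d$. Let $n=\ell(\eta)+\ell(\nu)$ be their total number of parts, and put $s=2g-2+n$.

We assume $s\geq 1$, as is implicit in [4]. This omits only $g=0$, $\eta=\nu=(d)$, where the tropical curve has no inner vertex and the formula of [4] does not apply, as noted in [2].

**Definition 2.1** Fix distinct points $q_1,\dots,q_s\in\mathbb C^*$. The *double Hurwitz number* $H^g_d(\eta,\nu)$ is the sum of $1/|\mathrm{Aut}(\pi)|$ over isomorphism classes of connected covers $\pi:C\to\mathbb P^1$ of genus $g$ and degree $d$ that have profile $\eta$ over $0$, profile $\nu$ over $\infty$, simple ramification over each $q_i$, and no other ramification.

**Definition 2.2** A *chain* is a sequence $\sigma=(\sigma_0,\dots,\sigma_s)$ in $S_d$ such that $\sigma_0$ has cycle type $\eta$, $\sigma_s$ has cycle type $\nu$, and each $\sigma_i\sigma_{i-1}^{-1}$ is a transposition. It is *transitive* if its terms generate a transitive subgroup of $S_d$.

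Chains are the partial products of monodromy representations. The classical correspondence between covers and their monodromy [7, 8] therefore reads
$$H^g_d(\eta,\nu)=\frac{1}{d!}\,\#\{\text{transitive chains}\}.\tag{1}$$

## 3 Cut and join for words

A *word* is a nonempty sequence of distinct letters from $\{1,\dots,d\}$. A word $A$ spells a cycle $(A)$. A cycle of length $m$ is spelled by exactly $m$ words, which are *rotations* of one another. Each fixed point of a permutation counts as a cycle of length one.

If $A$ and $B$ are disjoint words with first letters $a$ and $b$, then
$$(a\,b)\,(A)(B)=(AB),\tag{2}$$
because multiplying on the left by $(a\,b)$ exchanges the images of the last letters of $A$ and $B$.

**Lemma 3.1** *Two permutations differ by a transposition if and only if, for some words $A$ and $B$, one has the cycles $(A)$ and $(B)$, the other has the cycle $(AB)$, and their remaining cycles agree. The words $A$ and $B$ are determined by the cycles $(A)$, $(B)$ and $(AB)$.*

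*Proof* Sufficiency is (2). Conversely, consider $\gamma$ and $(a\,b)\gamma$. If $a$ and $b$ lie in different cycles of $\gamma$, spell these starting from $a$ and from $b$. If they lie in the same cycle, spell it starting from $a$ and cut the word just before $b$. Either way we get words $A,B$ to which (2) applies. Finally, by (2) the three cycles determine $\{a,b\}$, and hence the first letter of each word. □

## 4 Double Hurwitz numbers and filled graphs

An edge of a graph is an *end* if it meets a 1-valent vertex, and is *bounded* otherwise. The other vertices are *inner*. A *flag* is an inner vertex together with an edge at it. We write $E$ for the set of bounded edges.

**Definition 4.1** [4] A *monodromy graph* is a connected directed graph with positive integer edge weights $\omega(e)$ such that:

- (a) its inner vertices are 3-valent and are labeled $V_1,\dots,V_s$, and each bounded edge runs from a smaller to a larger label;
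- (b) the weights of the incoming ends form $\eta$, and those of the outgoing ends form $\nu$;
- (c) at each inner vertex, the incoming and the outgoing weights have the same sum.

Isomorphisms preserve labels, directions and weights.

We write $e^-$ and $e^+$ for the labels of the tail and the head of $e$. For an incoming end we put $e^-=0$, and for an outgoing end $e^+=s+1$. The edge $e$ is *present at time $i$* if $e^-\le i<e^+$. By (c), each inner vertex has one *wide* edge on one side and two *narrow* edges on the other.

A chain $\sigma$ defines a graph $\Gamma(\sigma)$ with inner vertices $V_1,\dots,V_s$, as follows. For each cycle $c$ and each maximal run $\sigma_i,\dots,\sigma_{j-1}$ of consecutive terms having $c$ as a cycle, draw an edge $e$ with $e^-=i$ and $e^+=j$. We say that $e$ *carries* $c$. Its weight is the length of $c$.

**Lemma 4.2** *The graph $\Gamma(\sigma)$ satisfies* (a)–(c). *It is connected if and only if $\sigma$ is transitive.*

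*Proof* Condition (b) holds by construction, and (a) and (c) hold by Lemma 3.1. The edges carrying a given letter form a path, so the components of $\Gamma(\sigma)$ partition the letters into nonempty blocks. A block is a union of cycles of each $\sigma_i$, so it is invariant. It is a single orbit, because the letters on an edge lie in one cycle, and so do all the letters at a vertex. □

**Definition 4.3** Let $\Gamma$ be a monodromy graph, and fix an order of the two narrow edges at each inner vertex. A *filling* of $\Gamma$ assigns to each flag $(V,e)$ a word of length $\omega(e)$, such that:

- (i) the words on the incoming ends together use each letter exactly once;
- (ii) at each inner vertex, if the first and second narrow edges have the words $A$ and $B$, then the wide edge has the word $AB$;
- (iii) the two words on a bounded edge are rotations of each other.

**Lemma 4.4** *For a monodromy graph $\Gamma$, the number of chains $\sigma$ with $\Gamma(\sigma)\cong\Gamma$ is*
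$$\frac{d!}{|\mathrm{Aut}(\Gamma)|}\prod_{e\in E}\omega(e).$$

*Proof* We count the fillings of $\Gamma$ in two ways.

There are $d!$ ways to satisfy (i). Now visit $V_1,\dots,V_s$ in order. A bounded edge $e$ entering $V_i$ already has a word at its tail, so (iii) leaves $\omega(e)$ choices at its head. The words leaving $V_i$ are then determined by (ii): we concatenate two words, or cut one at a prescribed place. This step is always possible, since by induction the edges present at any time use each letter exactly once. Hence there are $d!\prod_{e\in E}\omega(e)$ fillings.

On the other hand, by (iii) a filling puts one cycle on each edge. Let $\sigma_i$ be the permutation whose cycles are those present at time $i$. Passing from $\sigma_{i-1}$ to $\sigma_i$ replaces $(A),(B)$ by $(AB)$, or the reverse. So $\sigma$ is a chain by Lemma 3.1, and the edges of $\Gamma$ are exactly its maximal runs. This gives an isomorphism $\varphi:\Gamma\to\Gamma(\sigma)$.

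Conversely, a chain $\sigma$ with such an isomorphism $\varphi$ puts a cycle on each edge of $\Gamma$. By Lemma 3.1, and since $(AB)=(BA)$, the three cycles at a vertex can be spelled in exactly one way that satisfies (ii). Conditions (i) and (iii) then hold as well. Thus fillings are in bijection with pairs $(\sigma,\varphi)$, and each chain with $\Gamma(\sigma)\cong\Gamma$ occurs in $|\mathrm{Aut}(\Gamma)|$ pairs. □

Together with (1) and Lemma 4.2, this gives the graph sum of [4].

**Corollary 4.5** *Summing over isomorphism classes of monodromy graphs, we have*
$$H^g_d(\eta,\nu)=\sum_\Gamma\frac{1}{|\mathrm{Aut}(\Gamma)|}\prod_{e\in E}\omega(e).$$

*Example 4.6* Let $g=1$ and $\eta=\nu=(4)$. There are two monodromy graphs. In each, two edges join $V_1$ to $V_2$, with weights $1,3$ or $2,2$.

To fill the first graph, we may start with $1234$, cut it into $1$ and $234$, rotate $234$ to $342$, and concatenate to get $1342$. The resulting chain is $\big((1234),\,(1)(234),\,(1342)\big)$.

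The first graph has $24\cdot3$ fillings and trivial automorphism group. The second has $24\cdot 4$ fillings and an automorphism group of order $2$. Hence $H^1_4((4),(4))=3+2=5$.

## 5 Tropical Hurwitz theory

### 5.1 Tropical maps to $\mathbb P^1$

This subsection only recalls definitions from [4, Sect. 5.1]. Let $\Delta$ be the multiset formed by the parts of $\nu$ and the negatives of the parts of $\eta$.

**Definition 5.1** A *tropical curve of degree $\Delta$ and genus $g$ in $\mathbb P^1$* consists of the following data.

- (a) A connected metric graph $\Gamma$ with no 2-valent vertices, first Betti number at most $g$, and $n$ ends of infinite length.
- (b) A continuous map $h:\Gamma\to\mathbb R\cup\{\pm\infty\}$, finite away from the 1-valent vertices and affine with integer slope on each edge. The outgoing slopes at each inner vertex sum to zero, and the outward slopes of the ends form $\Delta$. The absolute value of the slope on $e$ is its *weight* $\omega(e)$.
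- (c) A placement of the labels $1,\dots,s$ on inner vertices and interior points of edges. An inner vertex $V$ gets $\mathrm{val}(V)-2+2k_V$ labels for some $k_V\ge0$, and an interior point of an edge gets an even number. The point with label $i$ is called $V_i$.

Curves related by an isometry preserving $h$ and the labels are identified. The *combinatorial type* $\alpha$ of a curve consists of the graph, its labels and its slopes.

The curves of type $\alpha$ form a cell, whose coordinates are the position $x_1=h(V_1)$ and the lengths $l=(l_e)_{e\in E}$. These are subject to one equation for each loop in a basis of $H_1(\Gamma,\mathbb Z)$: slope times length sums to zero around the loop. The type is *regular* if these equations are independent. The moduli space $\mathcal M_{g,\mathrm{trop}}(\mathbb P^1,\Delta)$ consists of the regular cells of dimension $s$, called *maximal*, and their faces.

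**Definition 5.2** For a maximal cell of type $\alpha$, the loop equations define a map
$$A_\alpha:\mathbb Z\times\mathbb Z^E\to\mathbb Z^g.$$
Its kernel $\Lambda_\alpha$ is the *lattice* of the cell, and the order $I_\alpha$ of its cokernel is the *index*.

Let $r$ be the number of vertices $V$ for which two components of $\Gamma\setminus V$ have the same combinatorial type. Let $r'$ be the number of *wieners*, that is, loops made of two edges of equal weight. The *weight* of the cell is
$$w(\alpha)=2^{-r-r'}I_\alpha .$$

### 5.2 The tropical branch map

**Definition 5.3** [4] The *tropical branch map* is
$$br:\mathcal M_{g,\mathrm{trop}}(\mathbb P^1,\Delta)\to\mathbb R^s,\qquad(\Gamma,h)\mapsto\big(h(V_1),\dots,h(V_s)\big).$$
On a maximal cell it is induced by a linear map $br_\alpha:\Lambda_\alpha\to\mathbb Z^s$. As in [10, Definition 4.1], its *degree* over a point $p$ with pairwise distinct coordinates is
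$$\deg_{br}(p)=\sum_{C\in br^{-1}(p)}w(\alpha_C)\,|\det br_{\alpha_C}|,$$
where $\alpha_C$ is the type of $C$.

**Lemma 5.4** *Let $p_1<\dots<p_s$. Then the points of $br^{-1}(p)$ correspond bijectively to the isomorphism classes of monodromy graphs. Each lies in a maximal cell, of weight $I_\alpha/|\mathrm{Aut}(\Gamma)|$.*

*Proof* On a curve over $p$, no point has two labels. So the labels sit on the inner vertices, one on each, and these vertices are 3-valent. Ends have nonzero slope, and so do edges joining distinct inner vertices. An edge from a vertex to itself would have slope zero, and would force slope zero on the third edge at that vertex, so there is none. Directing all edges towards increasing $h$ therefore gives a monodromy graph.

Conversely, a monodromy graph comes from exactly one curve over $p$, the one with $l_e=(p_{e^+}-p_{e^-})/\omega(e)$. Since $3s=n+2\,\#E$, its first Betti number is $\#E-s+1=g$. No weight vanishes, so the $g$ loop equations are independent, and the cell has dimension $1+\#E-g=s$.

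An automorphism fixes each $V_i$, so it is just a permutation of the edges that preserves $(e^-,e^+,\omega(e))$. At most two edges share these data. Such pairs of bounded edges are the wieners. Such pairs of ends are counted by $r$: two components of $\Gamma\setminus V$ of the same type contain the same labels, hence none, and so are ends. Thus $|\mathrm{Aut}(\Gamma)|=2^{r+r'}$. □

**Lemma 5.5** *Let $\alpha$ be the type of a monodromy graph. Put $T=\bigoplus_{e\in E}\mathbb Z/\omega(e)\mathbb Z$, and define*
$$\bar\delta:\mathbb Z^s\to T,\qquad x\mapsto\big(x_{e^+}-x_{e^-}\bmod\omega(e)\big)_{e\in E}.$$
*Then $|\det br_\alpha|=|\operatorname{im}\bar\delta|$ and $I_\alpha=|\operatorname{coker}\bar\delta|$. Consequently*
$$I_\alpha\cdot|\det br_\alpha|=|T|=\prod_{e\in E}\omega(e).$$

*Proof* Write $(\delta x)_e=x_{e^+}-x_{e^-}$ and $(\omega l)_e=\omega(e)l_e$, so that $T=\mathbb Z^E/\omega\mathbb Z^E$. Let $\rho:\mathbb Z^E\to\mathbb Z^g$ take signed sums around the basis loops, so that $A_\alpha(x_1,l)=\rho(\omega l)$. The map $\rho$ is onto and has kernel $\delta\mathbb Z^s$; this is the standard isomorphism $H^1(\Gamma,\mathbb Z)\cong\mathrm{Hom}(H_1(\Gamma,\mathbb Z),\mathbb Z)$. Hence
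$$\operatorname{coker}A_\alpha\cong\mathbb Z^E/(\delta\mathbb Z^s+\omega\mathbb Z^E)=\operatorname{coker}\bar\delta .$$

The map $br_\alpha$ sends $(x_1,l)\in\Lambda_\alpha$ to the unique vector $x$ with first coordinate $x_1$ and $\delta x=\omega l$. Its image is therefore $\{x\in\mathbb Z^s:\delta x\in\omega\mathbb Z^E\}=\ker\bar\delta$, and
$$|\det br_\alpha|=[\mathbb Z^s:\ker\bar\delta]=|\operatorname{im}\bar\delta|.\qquad\square$$

*Example 5.6* For the first graph of Example 4.6, the map $\bar\delta$ is onto $T=\mathbb Z/3\mathbb Z$. The determinant is $3$ and the index is $1$. For the second, the image of $\bar\delta$ is the diagonal in $(\mathbb Z/2\mathbb Z)^2$, so the determinant and the index both equal $2$.

### 5.3 The main theorem

**Theorem 5.7** [4, Theorem 5.28] *For every $p\in\mathbb R^s$ with pairwise distinct coordinates,*
$$\deg_{br}(p)=H^g_d(\eta,\nu).$$
*In particular, the degree of the tropical branch map does not depend on $p$.*

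*Proof* Renumbering the labels permutes the coordinates of $br$. It preserves the weights of the cells. It also preserves their lattices, which consist of the points where all lengths and all vertex positions are integers. So we may assume $p_1<\dots<p_s$. Lemma 5.4, Lemma 5.5 and Corollary 4.5 now give, in turn,
$$\deg_{br}(p)=\sum_\Gamma\frac{I_\alpha\,|\det br_\alpha|}{|\mathrm{Aut}(\Gamma)|}=\sum_\Gamma\frac{1}{|\mathrm{Aut}(\Gamma)|}\prod_{e\in E}\omega(e)=H^g_d(\eta,\nu).\qquad\square$$

*Remark 5.8* As in the definitions of [4], the labels are part of a combinatorial type, and isomorphic curves are counted once. This matters for the meaning of $r$. For $g=0$ and $\Delta=\{-4,1,1,1,1\}$ there are two curves over $p$, contributing $3$ and $1$. In the second, the two branches leaving $V_1$ differ only in their labels, and they give no factor $1/2$.

The computation in [4] forgets the labels, so it includes this factor, and it compensates by counting the two orderings of the vertices separately. In general one may count all orderings of an unlabeled graph separately and divide by the order of its full automorphism group. By the orbit–stabilizer theorem, this gives the same sum as ours.

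## 6 Combinatorial meaning of the index and the determinant

The proof used only the product of $I_\alpha$ and $|\det br_\alpha|$. Fillings also give a meaning to each factor.

**Definition 6.1** Two fillings of $\Gamma$ are *equivalent* if they differ by a renaming of the letters. For $1\le i\le s$, the *twist* $D_i$ changes a filling with chain $\sigma$ by applying $\sigma_{i-1}$ to every letter of the words at $V_i,\dots,V_s$.

**Proposition 6.2** *The twists act on the equivalence classes of fillings of a monodromy graph of type $\alpha$. There are $I_\alpha$ orbits, and each has $|\det br_\alpha|$ elements.*

*Proof* In a filling, the word at the head of a bounded edge $e$ arises from the word at its tail by applying the cycle of $e$ to every letter $t_e$ times, for a unique $t_e\in\mathbb Z/\omega(e)\mathbb Z$. By the proof of Lemma 4.4, a filling amounts to the words on the incoming ends together with an arbitrary $t\in T$. Renaming acts simply transitively on the former and preserves $t$. So $t$ identifies the set of equivalence classes with $T$.

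The twist $D_i$ preserves (ii). It rotates or fixes the word on each incoming end, so it preserves (i). If a bounded edge has $e^-<i\le e^+$, then it carries a cycle of $\sigma_{i-1}$, and $D_i$ raises $t_e$ by one. On any other bounded edge, both words are renamed or neither is, so $t_e$ is unchanged.

Thus $D_i$ produces a filling, and it translates $t$ by $\bar\delta(u_i)$, where $u_i=(0,\dots,0,1,\dots,1)$ has its first $1$ in position $i$. The $u_i$ form a basis of $\mathbb Z^s$, so the orbits are the cosets of $\operatorname{im}\bar\delta$. Lemma 5.5 gives their number and their size. □
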